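# Gabrielov's rank theorem over every field: closure under blowing down is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gabrielov's rank theorem holds for a Weierstrass family of power series rings, over an arbitrary field, if and only if the family is closed under blowing down. In particular it holds for convergent series in positive characteristic. The other two axioms of the "temperate" rank theorem of Belotto da Silva, Curmi and Rond are therefore unnecessary. We also construct a Weierstrass family of convergent complex series for which the rank theorem fails.

## 1. Introduction

Let $k$ be a field. A *Weierstrass family* $W$ over $k$ (see [DL], [BCR2]) is a sequence of algebras $k[x]\subset W_n\subset k[[x]]$, $x=(x_1,\dots,x_n)$, such that:

* **(W1)** $W_n$ is stable under permutations of the variables, and $W_{n+m}\cap k[[x]]=W_n$.
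* **(W2)** If $f\in W_n$ and $f(0)\ne0$, then $1/f\in W_n$.
* **(W3)** If $F,G\in W_n$ and $F(0,x_n)\neq0$, then the quotient and remainder of the Weierstrass division of $G$ by $F$ lie in $W_n$ and $W_{n-1}[x_n]$ respectively.

We often omit the index $n$. The family is *closed under blowing down* if, for all $n\ge2$ and $f\in k[[x]]$,
$$f(x_1,\dots,x_{n-1},x_1x_n)\in W\ \Longrightarrow\ f\in W.\tag{BD}$$

A *morphism* $\varphi:W_N\to W_m$ is a substitution $x_i\mapsto\varphi_i(u)\in W_m$ with $\varphi_i(0)=0$. It extends to $\hat\varphi:k[[x]]\to k[[u]]$. For a subalgebra $S\subset k[[u]]$, let $r(S)$ be the transcendence degree of the algebra generated by the initial (lowest degree) forms of the elements of $S$. The generic, formal and $W$-ranks of $\varphi$ are
$$r(\varphi)=r(\varphi(k[x]))=r(\hat\varphi(k[[x]])),\qquad r^F(\varphi)=\dim k[[x]]/\ker\hat\varphi,\qquad r^W(\varphi)=\dim W_N/\ker\varphi .$$
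One has $r\le r^F\le r^W$. The number $r(\varphi)$ is the geometric rank of Spivakovsky and Rond [R1, §2]. It is at least the rank of the Jacobian matrix of $\varphi$, with equality in characteristic $0$ (Lemma 2.4).

### Previous results

Gabrielov [Ga] proved that $r=r^F$ implies $r^F=r^W$ for convergent complex series. See also Tougeron [To] and the complete proof by Belotto da Silva, Curmi and Rond [BCR1]. Problem 1.8(1) of [BCR1] asks for which families of rings the theorem holds.

The best answer I know of is in [BCR2]. There the theorem is proved for *W-temperate* families. These are Weierstrass families over an uncountable algebraically closed field of characteristic $0$ that satisfy three more axioms: (BD), closure under generic hyperplane sections, and "temperateness". As a corollary, [BCR2] obtains the theorem for convergent series over complete valued fields of characteristic $0$. Belotto da Silva and Rond [BR] extend the W-temperate theorem to singular spaces.

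The case of positive characteristic is listed as an open problem in [R1]. The 2007 preprint [R2] announced it for convergent series. To my knowledge that preprint is unpublished, and the later paper [BCR2] obtains only characteristic $0$. We do not use it.

### New results

**Theorem A.** *Let $W$ be a Weierstrass family over any field $k$. The following are equivalent.*

* (a) *$W$ satisfies* (BD).
* (b) *Every morphism with $r(\varphi)=r^F(\varphi)$ satisfies $\ker\hat\varphi=(\ker\varphi)\,k[[x]]$.*
* (c) *Every morphism with $r(\varphi)=r^F(\varphi)$ satisfies $\hat\varphi(k[[x]])\cap W_m=\varphi(W_N)$.*

*They imply the following statement, and in characteristic $0$ they are equivalent to it.*

* (d) *Every morphism with $r(\varphi)=r^F(\varphi)$ satisfies $r^F(\varphi)=r^W(\varphi)$.*

**Corollary B.** *Statements* (b), (c), (d) *hold over every field with an absolute value, of any characteristic and not necessarily complete, for convergent series and for Gevrey series of unspecified finite order. They also hold for the Eisenstein series $\bigcup_{a\ne0}\Lambda[1/a][[x]]$ over the fraction field of any domain $\Lambda$.*

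Now let $\varphi:A\to B$ be a local $k$-homomorphism between quotients of rings of $W$. Define $r^F$ and $r^W$ as before. Let $r(\varphi)$ be the maximum of $r(\sigma\varphi)$, computed over $\bar k$, over all local $k$-homomorphisms $\sigma$ from $B$ to rings $\bar k[[u]]$. For $B=W_m$ this is the previous definition. For complex analytic domains it lies between the classical generic rank and $r^F$, by resolution of singularities. Hence the next theorem contains [BCR1, Theorem 1.4].

**Theorem C.** *Suppose that $W$ satisfies* (BD) *and that $\hat B$ is a domain. If $r(\varphi)=r^F(\varphi)$, then $r^F(\varphi)=r^W(\varphi)$.*

The hypothesis on $\hat B$ holds for every excellent domain $B$, since $B$ is Henselian. This covers all domains $B$ in characteristic $0$, and all analytic domains over complete fields.

Finally, (BD) is not automatic.

**Theorem D.** *Over every field there is a Weierstrass family that does not satisfy* (BD). *Over $\mathbb C$ there is one consisting of convergent series, and it has a morphism $W_3\to W_2$ with $r=r^F=2$ and $r^W=3$.*

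### Method

The idea of propagating convergence along exceptional fibres comes from [Ga], [To] and [BCR1]. Two steps here are different.

First, we propagate along a curve using a map to $\mathbb P^1$ that is totally ramified at the starting point. This replaces the Green's function estimates of [Iz] and [BCR1], and the temperateness axiom.

Second, we parametrize all the roots of an irreducible formal polynomial by one formal function on one normal *algebraic* germ. This works in every dimension, so no hyperplane sections are needed.

Besides textbook algebra and geometry, the implication (a)⇒(b) uses two theorems.

* **de Jong** [dJ, Theorem 4.1]. Every variety over an algebraically closed field receives a proper, surjective, generically finite morphism from a smooth variety.
* **Briançon–Skoda** [LS]. If an ideal $\mathfrak a$ of a regular ring is generated by $n+1$ elements, then the integral closure of $\mathfrak a^{j+n}$ is contained in $\mathfrak a^j$ for all $j\ge1$.

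Varieties are irreducible, and points are closed.

## 2. Preliminaries

The usual consequences of Weierstrass division follow from (W1)–(W3) in any characteristic (cf. [DL, Remark 1.3]). The family is closed under substitution, under division by a variable, and under the implicit function theorem. Each $W_n$ is a Henselian regular local ring with completion $k[[x]]$.

We also have the usual finiteness theorem. If $\psi:W_n\to W_m$ is a morphism, $A$ is a quotient of $W_m$, and $b_1,\dots,b_e$ span $A/\psi(x)A$ over $k$, then they generate $A$ as a $W_n$-module. Noether normalization follows.

**Lemma 2.1.** *Let $\psi:W_n\to W_m$ be a morphism.*

1. *Suppose $m=n$ and $b_1,\dots,b_e\in W$ give a basis of $k[[u]]/(\psi(x))$. If $f_j\in k[[x]]$ and $\sum\hat\psi(f_j)b_j\in W$, then all $f_j\in W$.*
2. *Suppose $k$ is infinite and $\dim k[[u]]/(\psi(x))=m-n$. If $\hat\psi(f)\in W$, then $f\in W$.*

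*Proof.* (1) A finite local map between regular local rings of equal dimension is flat. So the $b_j$ are a basis of $k[[u]]$ over $k[[x]]$. They also generate $W_m$ over $W_n$, and we compare coefficients.

(2) Restrict to a general $n$-dimensional linear subspace and apply (1) with $b_1=1$. ∎

For a monic polynomial $P$ with roots $\eta_i$, put $\operatorname{disc}P=\prod_{i\ne j}(\eta_i-\eta_j)$. It belongs to the ideal $(P,P')$.

**Lemma 2.2.** *Let $P\in k[[u]][y]$ and $Q\in W_m[y]$ be monic of the same degree. Suppose $\operatorname{disc}P=u_1^e\cdot\text{unit}$ and $P\equiv Q \bmod u_1^M$, where $M>2e$. Let $\eta\in k[[u]]$ be a root of $P$ that is congruent modulo $u_1^M$ to some $a\in W_m$. Then $Q$ has a root $\xi\in W_m$ with $\xi\equiv\eta\bmod u_1^{M-e}$.*

*Proof.* Since $P'(\eta)$ divides $u_1^e$, so does $Q'(a)$. Also $u_1^M$ divides $Q(a)$. The equation $Q(a+Q'(a)\omega)=0$ becomes $Q(a)/Q'(a)^2+\omega+\omega^2(\cdots)=0$. The implicit function theorem gives a solution $\omega\in W_m$ divisible by $Q(a)/Q'(a)^2$. ∎

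**Lemma 2.3.** *The rings $\overline W_n=W_n\otimes_k\bar k\subset\bar k[[x]]$ form a Weierstrass family over $\bar k$. It satisfies* (BD) *if $W$ does.*

*Proof.* (W1) and (BD) are checked componentwise in a basis of $\bar k/k$.

Let $F\in W_n\otimes k'$ with $k'/k$ finite. Then $F$ divides its norm, which lies in $W_n$. This gives (W2). If $F(0,x_n)$ has order $d<\infty$, the norm is also $x_n$-regular. So $(W_n\otimes k')/(F)$ is finite over the local ring $W_{n-1}\otimes k'$. By Nakayama's lemma it is generated by $1,\dots,x_n^{d-1}$. This is (W3). ∎

For $c=(c_2,\dots,c_m)\in k^{m-1}$, let $\beta_c$ be the substitution
$$u_1\mapsto u_1,\qquad u_i\mapsto u_1(c_i+u_i)\quad(i\ge2).$$
If $h\ne0$ and $c$ is general, then $\beta_ch=u_1^{\operatorname{ord}h}\cdot\text{unit}$. Under (BD), we have $h\in W$ if and only if $\beta_ch\in W$.

**Lemma 2.4.** *Let $\varphi:k[[x]]\to k[[u]]$ be a local $k$-homomorphism.*

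1. *The dimension $\ell(j)$ of the image of $k[x]$ in $k[[u]]/(u)^j$ satisfies $\ell(j)\asymp j^{r(\varphi)}$. Consequently $r\le r^F$, the rank $r$ is unchanged by extending $k$, and $r(\sigma\varphi)\le r(\varphi)$ for every substitution $\sigma$, with equality for $\sigma=\beta_c$.*
2. *If $S\subset S'\subset k[[u]]$ and $S'$ is algebraic over $S$, then $r(S)=r(S')$.*
3. *If $\varphi'$ agrees with $\varphi$ to sufficiently high order, then $r(\varphi')\ge r(\varphi)$.*
4. *The Jacobian rank of $\varphi$ is at most $r(\varphi)$, with equality in characteristic $0$.*

*Proof.* Put $r=r(\varphi)$. Choose polynomials $f_1,\dots,f_r$ such that the $\varphi(f_i)$ have algebraically independent initial forms. This choice proves (3).

(1) If these forms have degree at most $\kappa$, the monomials of degree $<j/\kappa$ in the $\varphi(f_i)$ are linearly independent modulo $(u)^j$. This is the lower bound.

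For the upper bound, fix a monomial order refining degree. Then $\ell(j)$ is the number of lowest exponents of degree $<j$ of elements of the image. Series with linearly independent lowest exponents have algebraically independent initial forms. So these exponents lie in a subspace of dimension at most $r$, and $\ell(j)\le j^r$.

The consequences follow, using $\operatorname{ord}\beta_ch\le2\operatorname{ord}h$ for the last one.

(2) Take the terms of least order in an algebraic relation.

(4) We may assume $k$ is infinite. Suppose $J=(\partial\varphi_i/\partial u_j)_{i,j\le\rho}$ has nonzero determinant. Choose a line $u=ta$ on which $\det J$ has finite order $e$. With $s=(s_1,\dots,s_\rho)$, substitute $u=ta+t^{2e+1}(J(ta)^{-1}s,0)$. For $i\le\rho$ this gives
$$\varphi_i(u)=\varphi_i(ta)+t^{2e+1}(s_i+O(t))\quad\text{in }k[s][[t]].$$
Hence $\operatorname{ord}\varphi(f)\le(2e+1)\deg f$ for all nonzero $f\in k[x_1,\dots,x_\rho]$. By (1), $r\ge\rho$. In characteristic $0$, the Jacobian criterion applied to the initial forms of the $\varphi(f_i)$ gives the reverse inequality. ∎

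## 3. Continuation along fibres

**In §§3–5, $k$ is algebraically closed and $W$ satisfies (BD).**

Let $p$ be a smooth point of an $n$-dimensional variety $Y$. Regular parameters in $\mathcal O_{Y,p}$ identify $\hat{\mathcal O}_{Y,p}$ with a power series ring, and $\mathcal O_{Y,p}\subset W_n$ by the implicit function theorem. So the subring $W_n\subset\hat{\mathcal O}_{Y,p}$ does not depend on the parameters. We say that its elements are *$W$ at $p$*. This property is preserved by pullback under morphisms of smooth varieties.

**Lemma 3.1.** *Let $C$ be a smooth affine curve with smooth completion $\overline C$. Let $F=\sum_\alpha a_\alpha s^\alpha\in\mathcal O(C)[[s]]$, where $s=(s_1,\dots,s_n)$. Suppose that, for some integer $\kappa$, all poles of $a_\alpha$ on $\overline C$ have order at most $\kappa|\alpha|$. If $F$ is $W$ at $(p,0)$ for one $p\in C$, then it is $W$ at $(q,0)$ for every $q\in C$.*

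*Proof.* The function $a_0$ is constant, so we may assume $a_0=0$.

First let $C=\mathbb A^1$, with coordinate $t$ and $p=0$. Put
$$G(t,\lambda,s)=\sum_\alpha\lambda^{\kappa|\alpha|}a_\alpha(t/\lambda)s^\alpha\in k[[t,\lambda,s]].$$
Then $G(\lambda t,\lambda,s)=F(t,\lambda^\kappa s)\in W$, so $G\in W$ by (BD). Therefore
$$F(q+t,\lambda^\kappa s)=G(\lambda(q+t),\lambda,s)\in W.$$
Applying (BD) $\kappa$ times to each $s_i$ gives $F(q+t,s)\in W$.

Now let $C$ be arbitrary and $q\neq p$. By Riemann–Roch there is a nonconstant function on $\overline C$ whose only pole is $p$. Add a constant so that it does not vanish at $q$, and let $t$ be its inverse. Then *$p$ is the only zero of $t$*, and $t$ is regular at $q$. The integral closure $B$ of $k[t]$ in $k(C)$ is the ring of functions regular away from the poles of $t$. Let $b_1,\dots,b_e$ be a basis of $B$ over $k[t]$.

Choose $h\in B$ vanishing on the finite set $\operatorname{Spec}B\setminus C$, with $h(p)h(q)\ne0$. The substitution $s\mapsto h^\kappa s$ is invertible at $p$ and at $q$. After making it, we have $a_\alpha\in B$, still with poles of order $O(|\alpha|)$. Write $a_\alpha=\sum_ja_{\alpha j}(t)b_j$ with $a_{\alpha j}\in k[t]$.

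The integral closure of $\mathcal O_\infty=k[1/t]_{(1/t)}$ in $k(C)$ is a finite module, so it lies in $t^{\kappa_1}\sum_j\mathcal O_\infty b_j$ for some $\kappa_1$. It contains every $t^{-\kappa_2|\alpha|}a_\alpha$, for some $\kappa_2$. Hence $\deg a_{\alpha j}=O(|\alpha|)$.

Put $F_j=\sum_\alpha a_{\alpha j}(t)s^\alpha$, so that $F=\sum_j F_jb_j$. Since $p$ is the only zero of $t$, the $b_j$ give a basis of $B/tB=\hat{\mathcal O}_{C,p}/(t)$. By Lemma 2.1(1), each $F_j$ is $W$ at $(0,0)$. By the first case it is $W$ at $(t(q),0)$. So $F$ is $W$ at $(q,0)$. ∎

**Proposition 3.2.** *Let $Y$ be a smooth variety, $g:Y\to\mathbb A^N$ a morphism, and $f\in k[[X_1,\dots,X_N]]$. The set of points of $g^{-1}(0)$ at which $f\circ g$ is $W$ is a union of connected components of $g^{-1}(0)$.*

*Proof.* Cover $Y$ by affine open sets $U$ having étale maps $z:U\to\mathbb A^n$. It suffices to compare two points of one such $U$ that lie on the same irreducible component of $g^{-1}(0)$. There is a smooth affine curve $C$ and a morphism $\gamma:C\to U\cap g^{-1}(0)$ whose image contains both points.

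Since $z$ is étale, there is a unique $k$-homomorphism $\tau:\mathcal O(U)\to\mathcal O(C)[[s]]$ with
$$\tau\equiv\gamma^*\bmod(s),\qquad\tau(z_i)=\gamma^*z_i+s_i.$$
The series $\tau(g_j)$ have no constant term. So $F=f(\tau(g))\in\mathcal O(C)[[s]]$ is defined, and its constant term is $f(0)$.

Give $k(C)$ the absolute value of a point of $\overline C\setminus C$. The $\tau(g_j)$ converge, by the analytic implicit function theorem over the completion of $k(C)$. The series $f$ converges because its coefficients have absolute value at most $1$. Hence $F$ converges. For the finitely many points of $\overline C\setminus C$, this is exactly the bound on poles required in Lemma 3.1.

For $p\in C$, expansion of $\tau$ at $p$ defines a formal map $(C\times\mathbb A^n,(p,0))\to(Y,\gamma(p))$. In the coordinates $z$ it is $z\circ\gamma+s$. So it is given by series in $W$, and it restricts to an isomorphism on $\{p\}\times\mathbb A^n$. Thus $F$ is $W$ at $(p,0)$ if and only if $f\circ g$ is $W$ at $\gamma(p)$. Lemma 3.1 concludes the proof. ∎

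## 4. Formal functions on normal algebraic germs

Let $Z$ be a normal affine variety of dimension $n\ge1$, and let $\zeta\in Z$. A local $k$-homomorphism $\psi:\mathcal O_{Z,\zeta}\to W_m$ has *full rank* if $r(\operatorname{im}\psi)=n$. It is then injective.

**Proposition 4.1.** *Let $\psi:\mathcal O_{Z,\zeta}\to W_m$ and $\psi':\mathcal O_{Z,\zeta}\to W_{m'}$ have full rank, and let $f\in\hat{\mathcal O}_{Z,\zeta}$. If $\hat\psi(f)\in W$, then $\hat\psi'(f)\in W$.*

For convergent complex series this is contained in [Ga] and [Iz]. For smooth germs compare [EH] and [R1].

*Proof.* **Passing to divisors.** The valuation $v=\operatorname{ord}\circ\,\psi$ of $k(Z)$ is centred at $\zeta$. Its residue field embeds in $k(u_2/u_1,\dots,u_m/u_1)$. By the full rank condition it has transcendence degree $n-1$. The same holds for $v'=\operatorname{ord}\circ\,\psi'$.

Choose rational functions whose residues give transcendence bases of the two residue fields, and normalize the closure of their graph. This gives a normal variety $X$, projective and birational over $Z$, on which $v$ and $v'$ are centred at prime divisors $D$ and $D'$. Both divisors lie in the fibre $X_\zeta$. We claim:

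(∗) *Every dense open subset of $D$ contains a smooth point $p$ of $X$ such that $\hat\psi(f)\in W$ if and only if $f$ is $W$ at $p$.*

Take a smooth affine open set $U\subset X$ meeting $D$, on which $D$ has an equation $t=0$. Write generators of $\mathcal O(U)$ as fractions of elements of $\mathcal O(Z)$. They have $v\ge0$. So, for general $c$, the map $\beta_c\psi$ extends to $\mathcal O(U)\to W_m$ and sends $t$ to $u_1^{v(t)}\cdot\text{unit}$.

Modulo $u_1$, this map is the expansion at $c$ of the dominant rational map $\rho:\mathbb A^{m-1}\dashrightarrow D$ given by the embedding of residue fields. Put $p=\rho(c)$. We obtain a morphism $W_n\to W_m$ representing a map germ to $(X,p)$. Its fibre is, set-theoretically, the germ of $\rho^{-1}(p)$ at $c$ inside $\{u_1=0\}$. For general $c$ this has dimension $m-n$.

By Lemma 2.1(2), $f$ is $W$ at $p$ if and only if $\beta_c\hat\psi(f)\in W$. By (BD) this is equivalent to $\hat\psi(f)\in W$. This proves (∗). The same statement holds for $\psi'$ and $D'$.

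**Connecting the divisors.** By de Jong's theorem, choose $\pi:Y\to X$ proper, surjective and generically finite, with $Y$ smooth. For dimension reasons, $\pi$ is finite over the complement of a closed set of codimension at least $2$. Choose $p\in D$ and $p'\in D'$ as in (∗), with $\pi$ finite over a neighbourhood of $p'$.

Let $E$ be a connected component of $Y_\zeta$. We show that $\pi(E)=X_\zeta$. Let $Y\to X_1\to X$ be the Stein factorization. The image of $E$ in $X_1$ is a connected component of $(X_1)_\zeta$. The finite map $X_1\to X$ is closed, and it is open by going-down, since $X$ is normal. So $\pi(E)$ is open and closed in $X_\zeta$. Since $Z$ is normal, $X_\zeta$ is connected by Zariski's main theorem. Hence $\pi(E)=X_\zeta$.

Choose $q,q'\in E$ above $p,p'$. Since $f$ is $W$ at $p$, it is $W$ at $q$. Apply Proposition 3.2, using an affine embedding of $Z$ that sends $\zeta$ to $0$. It shows that $f$ is $W$ at $q'$. By Lemma 2.1(2), $f$ is $W$ at $p'$. Now (∗) gives $\hat\psi'(f)\in W$. ∎

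## 5. Hypersurfaces

**Proposition 5.1.** *Let $x=(x_1,\dots,x_n)$ with $n\ge1$, and let $P\in k[[x]][y]$ be an irreducible separable Weierstrass polynomial. Suppose there are a morphism $\varphi:W_n\to W_m$ with $r(\varphi)=n$ and a series $\eta\in W_m$ with $P(\varphi(x),\eta)=0$. Then $P\in W_n[y]$.*

*Proof.* Let $d=\deg P$ and $\Delta=\operatorname{disc}P\ne0$. The map $\hat\varphi$ is injective, because $r^F(\varphi)\ge n$. After applying a general $\beta_c$ to $\varphi$ and $\eta$, we may assume
$$u_1\mid\varphi(x_i),\qquad u_1\mid\eta,\qquad\hat\varphi(\Delta)=u_1^e\cdot\text{unit}.$$

Let $\nu$ be the order at $0$ on $k(x)$, and let $L$ be the completion of $k(x)$ for $\nu$. The closure of $k[x]$ in $L$ is $k[[x]]$. Extend $\nu$ to an algebraic closure $\bar L$, and let $\eta_1,\dots,\eta_d\in\bar L$ be the roots of $P$. Note that $\nu(\Delta)\le e$.

For an integer $M>2e$, let $Q\in k[x][y]$ be the truncation of $P$ modulo $(x_1^M,\dots,x_n^M)$. Put
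$$\delta=\operatorname{disc}Q,\qquad z_i=x_i^M/\delta^2\in k(x).$$
Then $\delta\equiv\Delta\bmod(x)^M$. Hence $\varphi(\delta)=u_1^e\cdot\text{unit}$, $\varphi(z_i)\in u_1W_m$, and $\nu(z_i)\ge M-2e>0$. The objects constructed below depend on $M$, which is fixed at the end of Step 4.

**Step 1. One formal series transforms the roots of $Q$ into the roots of $P$.** This is a form of Tougeron's implicit function theorem. Write
$$P=Q+\sum_i x_i^M\rho_i(x,y),\qquad\delta=aQ+bQ_y,\qquad Q(x,y+\epsilon)=Q+Q_y\epsilon+\epsilon^2Q_2(x,y,\epsilon),$$
where $a,b,Q_2$ are polynomials and $\rho_i\in k[[x]][y]$. Take new variables $w=(w_1,\dots,w_n)$. The formal implicit function theorem gives $\Omega\in(w)k[[x,y,w]]$ with
$$\Omega+b^2\Omega^2Q_2(x,y,\delta b\Omega)+\sum_i w_i\,\rho_i(x,y+\delta b\Omega)=0 .$$
Put $H=y+\delta b\Omega$. Multiplying the equation by $\delta^2$ shows that
$$P(x,H)\in\big(Q,\ \delta^2w_1-x_1^M,\ \dots,\ \delta^2w_n-x_n^M\big).$$

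A root $\xi'\in\bar L$ of $Q$ has positive valuation. So $H(x,\xi',z)$ converges in $L(\xi')$, and it is a root of $P$. For any other root $\xi''$ of $Q$,
$$\nu\big(H(x,\xi',z)-\xi'\big)>\nu(\delta)\ge\nu(\xi'-\xi'').\tag{1}$$
Thus distinct roots of $Q$ give distinct roots of $P$. Number the roots $\xi_i$ of $Q$ so that $\eta_i=H(x,\xi_i,z)$.

**Step 2. The algebraic germ.** By Lemma 2.2, $Q(\varphi(x),y)$ has a root $\xi\in W_m$ with $\xi\equiv\eta\bmod u_1^{e+1}$. Then $H(\varphi(x),\xi,\varphi(z))$ is a root of $P(\varphi(x),y)$ congruent to $\eta$ modulo $u_1^{e+1}$. The difference of two distinct roots in $k[[u]]$ divides $u_1^e$. Therefore
$$H(\varphi(x),\xi,\varphi(z))=\eta.\tag{2}$$

Embed $k(x)$ in $\operatorname{Frac}W_m$ by $\varphi$. Put $K=k(x)(\xi)$, a finite separable extension of $k(x)$. Let $T$ and $S$ be the integral closures of $k[x,z]$ in $k(x)$ and in $K$. Both are finite over $k[x,z]$, and $S\subset W_m$ because $W_m$ is normal.

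The prime $\zeta=S\cap u_1W_m$ contains all $x_i$ and $z_i$, so it is maximal. It also contains $\xi$. Put $\mathfrak o=\zeta\cap T$.

**Step 3. The centre of $\nu$ on $T$ is $\mathfrak o$.** For $f\in k[x]$, write $f(x+X)=\sum_\alpha f_\alpha(x)X^\alpha$. For real $s\ge1$, the formula
$$v_s(f)=\min_\alpha\big(\operatorname{ord}_{u_1}\varphi(f_\alpha)+s|\alpha|\big)$$
defines a valuation of $k(x)$, the restriction of a Gauss valuation. We have $v_1=\nu$. Indeed $\operatorname{ord}_{u_1}\varphi(f_\alpha)\ge\nu(f)-|\alpha|$, with equality for some $\alpha$ with $|\alpha|=\nu(f)$. For each $g\in k(x)^\times$, the function $s\mapsto v_s(g)$ is continuous, and it equals $\operatorname{ord}_{u_1}\varphi(g)$ for large $s$.

We have $v_s(x_i)\ge1$ and $v_s(\delta)\le e$, so $v_s(z_i)>0$. Hence the centre of $v_s$ on $T$ is one of the maximal ideals above $(x,z)$. The set of $s$ with a given centre is open, being defined by the positivity of $v_s$ on finitely many generators. So the centre is constant on $[1,\infty)$. For large $s$ it is $\mathfrak o$.

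**Step 4. For suitable $M$, all the roots belong to the germ $\zeta$.** For each $k(x)$-embedding $\iota:K\to\bar L$, the centre of $\nu\circ\iota$ on $S$ lies above $\mathfrak o$, by Step 3. Let $I_M$ be the set of indices $i$ such that $\xi_i=\iota(\xi)$ for an embedding $\iota$ whose centre is $\zeta$. We show that $I_M=\{1,\dots,d\}$ for some $M$.

Choose $\varepsilon_j\in S$ congruent to $1$ modulo $\zeta^j$, and to $0$ modulo the $j$-th power of each other maximal ideal above $\mathfrak o$. The norm $N_{K/k(x)}(1-\varepsilon_1)$ is a multiple of $1-\varepsilon_1$ in $S$, so it lies in $\mathfrak o$. Thus $\nu(\iota(1-\varepsilon_1))>0$ for some $\iota$. This $\iota$ has centre $\zeta$, so $I_M\ne\emptyset$.

Let $H_j\in S$ be the degree $j$ truncation of $H$, evaluated at $(x,\xi,z)$. The polynomials $\prod_\iota\big(1-\lambda\,\iota(\varepsilon_jH_j)\big)$ lie in $T[\lambda]$. As $j\to\infty$ they converge to $\prod_{i\in I_M}(1-\lambda\eta_i)$. Hence the coefficients of
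$$P_{I_M}=\prod_{i\in I_M}(y-\eta_i)$$
lie in the closure of $T$ in $L$.

Put $\mathfrak a=(\delta^2,x_1^M,\dots,x_n^M)\subset k[x]$. Then $k[x,z]=\bigcup_j\mathfrak a^j/\delta^{2j}$, an increasing union. Let $g\in T$. Clearing denominators in an integral equation for $g$ shows that, for large $j$, the element $\delta^{2j}g$ lies in the integral closure of $\mathfrak a^j$ in $k[x]$. By Briançon–Skoda it lies in $\mathfrak a^{j-n}$. Therefore
$$\delta^{2n}T\subset k[x,z]\subset k[x]+\{h\in L:\nu(h)\ge M-2e\}.$$
The last set is an open, hence closed, subgroup of $L$. Since $\nu(\Delta-\delta)\ge M$, it contains $\Delta^{2n}g$ for every coefficient $g$ of $P_{I_M}$. Note that the exponent $2n$ does not depend on $M$.

Some nonempty set $I$ equals $I_M$ for infinitely many $M$. Let $g$ be a coefficient of $P_I$. Then $\Delta^{2n}g$ lies in the closure of $k[x]$, which is $k[[x]]$. Since $g$ is integral over the normal ring $k[[x]]$, we get $g\in k[[x]]$. So $P_I$ divides $P$ in $k[[x]][y]$, and irreducibility gives $I=\{1,\dots,d\}$.

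Fix $M$ with $I_M=\{1,\dots,d\}$, and let $\iota_1,\dots,\iota_d$ be the corresponding embeddings.

**Step 5. Conclusion.** Let $K'=k(x)(\xi_1,\dots,\xi_d)\subset\bar L$. The residue field of $\nu|_{K'}$ has transcendence degree $n-1$. As in §4, this valuation is centred at a prime divisor of a normal variety $Y$ with function field $K'$.

Let $q$ be a general point of this divisor. Then $Y$ is smooth at $q$. Choose finitely many generators of the $k$-algebra $S$ inside $\zeta$. Their images under all the $\iota_i$ have positive valuation, so they are regular at $q$ and vanish there. We obtain local homomorphisms
$$\iota_i:S_\zeta\to\mathcal O_{Y,q}\subset W_n .$$
They have full rank by Lemma 2.4(2). So does their common restriction $\iota_0$ to $k[x]_{(x)}$.

Let $f=H(x,\xi,z)\in\hat S_\zeta$. The inclusion $S_\zeta\subset W_m$ has full rank, because $r(\varphi)=n$. By (2), its completion sends $f$ to $\eta\in W$. Proposition 4.1 gives $\hat\iota_i(f)\in W$ for all $i$.

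These $d$ series are roots of $\hat\iota_0(P)$, by Step 1. They are distinct, since (1) holds equally for the order at $q$. So $\hat\iota_0(P)=\prod_i(y-\hat\iota_i(f))$ has coefficients in $W$.

Finally, apply Proposition 4.1 to $(\mathbb A^n,0)$, with the maps $\iota_0$ and $k[x]_{(x)}\subset W_n$. It shows that the coefficients of $P$ lie in $W_n$. ∎

## 6. Proof of Theorem A

**(a)⇒(b).** Let $n=r(\varphi)=r^F(\varphi)$. If $n=0$, both kernels are the maximal ideals. So assume $n\ge1$.

We first reduce to $k=\bar k$. Let $\bar\varphi$ be the induced morphism of $\overline W$. Extending the field preserves $r$ and cannot increase $r^F$, so $r(\bar\varphi)=r^F(\bar\varphi)$. Also $\ker\bar\varphi=\ker\varphi\otimes\bar k$. Statement (b) for $\bar\varphi$ thus gives $\ker\hat\varphi\subset(\ker\varphi)\bar k[[x]]$. Applying a $k$-linear projection $\bar k\to k$ to coefficients gives (b) for $\varphi$. By Lemma 2.3 we may therefore assume $k=\bar k$.

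Let $R=k[[x]]/\ker\hat\varphi$ and $x'=(x_1,\dots,x_n)$. After a general linear change of coordinates, $R$ is a finite extension of $R_0=k[[x']]$, and $F=\operatorname{Frac}R$ is separable over $\operatorname{Frac}R_0$. To see separability in characteristic $p$, note that $[F:F^p]=p^n$ and $F=F^p(x)$. So the $dx_i$ span the $n$-dimensional space $\Omega_{F/F^p}$. In general coordinates $dx_1,\dots,dx_n$ are a basis, and then $\Omega_{F/\operatorname{Frac}R_0}=0$.

By Lemma 2.4(2), the restriction of $\varphi$ to $W_n$ has generic rank $n$. For $g\in W_N$ with $g(0)=0$, let $P_g\in R_0[y]$ be the minimal polynomial of the class of $g$ in $R$. It is irreducible and separable, and it is a Weierstrass polynomial by Hensel's lemma. We have $P_g(\varphi(x'),\varphi(g))=0$. Proposition 5.1 gives
$$P_g\in W_n[y].$$

Take $g=x_1,\dots,x_N$. We see that the domain $A=W_N/\ker\varphi$ is finite over $W_n$, with a separable extension of fraction fields. Now take $g$ to be a primitive element of this extension. Then
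$$\operatorname{rank}_{W_n}A\le\deg P_g\le\operatorname{rank}_{R_0}R.$$
By flatness, $\hat A=A\otimes_{W_n}R_0$ is torsion-free over $R_0$ and has the same rank as $A$. So the surjection $\hat A\to R$ is an isomorphism. This is (b).

**(b)⇒(c).** Suppose $\hat\varphi(f)=g\in W_m$. We may assume $f(0)=0$. Extend $\varphi$ to $\psi:W_{N+1}\to W_m$ by $y\mapsto g$. The maps $\hat\psi$ and $\hat\varphi$ have the same image, so $r(\psi)=r^F(\psi)$.

Since $y-f\in\ker\hat\psi$, statement (b) gives $G\in\ker\psi$ with $G_y(0)\ne0$. Then $G=\text{unit}\cdot(y-f_1)$ with $f_1\in W_N$. Hence $g=\varphi(f_1)$.

**(c)⇒(a).** The substitution in (BD) has $r=r^F=n$, and its completion is injective.

**Statement (d).** Completion preserves dimension, so (b) implies (d). In characteristic $0$, Artin approximation holds for $W$ [DL, Theorem 1.1], and it implies that $(\ker\varphi)k[[x]]$ is prime [BCR2, §2.3]. Under (d), this prime is contained in $\ker\hat\varphi$ and has the same dimension. So the two are equal, which is (b). ∎

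## 7. Proof of Theorem C

We may assume $A=W_N$. Let $\mathfrak p=\ker\hat\varphi$, a prime of dimension $n=r(\varphi)$. The case $n=0$ is trivial. Choose $\sigma:B\to\bar k[[u]]$ with $r(\sigma\varphi)=n$. We approximate $\sigma$ by a map with values in $\overline W$, after removing inseparability.

Let $B'\subset\bar k[[u]]$ be the image of $B\otimes\bar k$. By Noether normalization it is finite over a subring $\overline W_l$, with variables $t_1,\dots,t_l$. Put $q=1$ in characteristic $0$. In characteristic $p$, let $q$ be a power of $p$ such that all the elements $b_i=\sigma\varphi(x_i)^q$ are separable over $\operatorname{Frac}\overline W_l$. By Lemma 2.4(2), the substitution $x\mapsto b$ has generic rank $n$.

Let $B''=\overline W_l[b]$. Choose a primitive element $\theta\in B''$, with minimal polynomial $P\in\overline W_l[y]$ and discriminant $\delta\neq0$. Then $\delta B''\subset\overline W_l[\theta]$.

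Replace $\sigma$ by $\beta_c\sigma$ for general $c$. Now $\delta=u_1^e\cdot\text{unit}$, and every element of $B'$ is congruent to a polynomial modulo any given power of $u_1$. For large $M$, choose polynomials $t'_j\equiv t_j\bmod u_1^M$. By Lemma 2.2, $P(t',y)$ has a root $\theta'\in\overline W$ with $\theta'\equiv\theta\bmod u_1^{M-e}$.

The assignment $t\mapsto t'$, $\theta\mapsto\theta'$ defines a homomorphism $\sigma':B''\to\overline W[1/u_1]$. Since $\delta B''\subset\overline W_l[\theta]$, we have $\sigma'(h)\equiv h\bmod u_1^{M-2e}$ for all $h\in B''$. So $\sigma'$ is a local homomorphism to $\overline W$. By Lemma 2.4(3), for large $M$ the morphism $\psi:x\mapsto\sigma'(b)$ of $\overline W$ has $r(\psi)\ge n$.

Let $G\mapsto G^{(q)}$ be the automorphism of $\bar k[[x]]$ that raises coefficients to the $q$-th power. Consider the prime
$$\mathfrak q=\{G\in\bar k[[x]]:G^{(q)}\in\ker\hat\psi\}.$$
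If $G\in\mathfrak p$, then $G^{(q)}(b)=0$ in $\hat B'$, because $G^{(q)}(x^q)=G^q$. The map $\hat B''\to\hat B'$ is injective, by flatness of completion over $\overline W_l$. So $G^{(q)}(b)=0$ in $\hat B''$, and $G\in\mathfrak q$.

Thus $\mathfrak p\subset\mathfrak q$, and
$$n\le r(\psi)\le r^F(\psi)=\dim\bar k[[x]]/\mathfrak q\le\dim k[[x]]/(\mathfrak q\cap k[[x]])\le n.$$
All these numbers are equal, and $\mathfrak q\cap k[[x]]=\mathfrak p$. By Theorem A, $\ker\psi\subset\overline W_N$ has dimension $n$.

For $G\in\ker\psi$ we have $G(x^q)\in\mathfrak q\cap\overline W_N$. Since $x\mapsto x^q$ is finite, $\mathfrak q\cap\overline W_N$ has dimension at most $n$. The ring $\overline W_N$ is integral over $W_N$, so $\mathfrak q\cap W_N=\ker\varphi$ also has dimension at most $n$. ∎

## 8. Proof of Corollary B

Let $(\mu_j)$ be a sequence with $\mu_0=1$, $\mu_j\ge1$ and $\mu_i\mu_j\le\mu_{i+j}$. Let $W^\mu$ consist of the series $f$ for which there is an integer $\kappa\ge1$ with
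$$|f_\alpha|\le\kappa^{|\alpha|+1}\mu_{\kappa|\alpha|}\quad\text{for all }\alpha.$$
Taking $\mu_j=1$ gives the convergent series, and $\mu_j=j!$ gives the Gevrey series of finite order. These sets are algebras satisfying (W1). They satisfy (BD), because blowing up at most doubles the degree of each monomial.

For division, scale the divisor to be $F=x_n^d-E$ with $\operatorname{ord}E(0,x_n)>d$. Let $\mathsf T$ be the operator "quotient in the division by $x_n^d$". The quotient of $G$ by $F$ is
$$\sum_{j\ge0}(\mathsf TE)^j\,\mathsf TG.\tag{3}$$
Give $x_n$ weight $1$ and the other variables weight $d+1$. Every monomial of $E$ has weight greater than $d$. The coefficient of $x^\alpha$ in (3) is a finite sum of products $G_{\gamma_0}E_{\gamma_1}\cdots E_{\gamma_j}$ with $\operatorname{wt}\gamma_0\ge d$ and $\sum_i(\operatorname{wt}\gamma_i-d)=\operatorname{wt}\alpha$. Hence $j\le\operatorname{wt}\alpha$, and
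$$\sum_i|\gamma_i|\le(d+1)^2|\alpha|+d.$$

So this coefficient is bounded by $\mu_{\kappa((d+1)^2|\alpha|+d)}$ times the corresponding coefficient for the real series obtained by replacing each nonzero $G_\gamma$ and $E_\gamma$ by $\kappa^{|\gamma|+1}$. That coefficient grows at most exponentially, by the classical Weierstrass theorem. This proves (W3). The case $d=0$ proves (W2).

Formula (3) also proves (W2) and (W3) for Eisenstein series, for which (W1) and (BD) are clear. Theorem A now applies. ∎

## 9. Proof of Theorem D

Jones, Kirby, Le Gal and Servi [JKLS, Theorem C] proved that blow-downs cannot be obtained from a different list of operations, which does not include Weierstrass division. Our proof uses a topology in which Weierstrass division is continuous and blowing down is not.

Give each power series ring over a field the *curve topology*: the neighbourhoods of $0$ are generated by the ideals whose quotient has dimension at most $1$. It is a ring topology, finer than the adic topology.

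**Lemma 9.1.** *Substitutions, and Weierstrass division by divisors of a fixed order $d$, are continuous in the curve topology.*

*Proof.* A local map from a power series ring to a complete local domain of dimension at most $1$, with finite residue extension, is either finite or zero on the maximal ideal. So the preimage of an open prime is open. Every open ideal contains a product of open primes, and products of open ideals are open. This proves the claim for substitutions.

Now let $G=QF+R$ be a division, and let $J$ be a proper open ideal. Let $J'$ be its contraction to the series in $x'=(x_1,\dots,x_{n-1})$. It is open by the first part. The ideal $I=(J')+FJ$ is open, since the quotient by $F$ is finite over the series in $x'$.

Suppose $F_1\equiv F$ and $G_1\equiv G$ modulo $I$. Modulo $J'$ we then have $F_1=(1+j)F$ and $G_1=G+j'F$, with $j,j'\in J$. Weierstrass division is unique over any complete local coefficient ring. Hence $Q_1=(Q+j')/(1+j)$ and $R_1=R$ modulo $J'$. In particular $Q_1\equiv Q$ and $R_1\equiv R$ modulo $J$. ∎

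A *term* $\Phi$ is a finite sequence of the following operations, applied to fixed polynomials and to one input series in two variables:

* sums and products;
* adjoining or permuting variables, and setting a variable equal to $0$;
* Weierstrass quotient and remainder, for a divisor of a specified order $d\ge0$.

The case $d=0$ gives inverses of units. For $g\in k[[x,z]]$, the values $\Phi(g)$ that are defined form a Weierstrass family $W(g)$.

Let $k_0$ be the prime field of $k$. For a series $f(x,y)$, write $\tilde f=f(x,xz)$. We find $f\in k_0[[x,y]]$ with $f\notin W(\tilde f)$.

For a term $\Phi$ with constants in a finite extension $k_1$ of $k_0$, put
$$\Sigma_\Phi=\{f\in k_0[[x,y]]:\Phi(\tilde f)\text{ is defined and equals }f\}.$$
By (3), $\Phi$ is adically continuous and its domain is adically open and closed. So $\Sigma_\Phi$ is adically closed.

**The set $\Sigma_\Phi$ has empty adic interior.** Let $f\in\Sigma_\Phi$. By Lemma 9.1 there is a nonzero ideal $I\subset k_1[[x,z]]$ such that
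$$\tilde h\in I\ \Longrightarrow\ \Phi(\tilde f+\tilde h)\equiv f\bmod x.$$
The ideal $I$ contains a product of nonzero primes. The preimage of each of them in $k_0[[x,y]]$ is a nonzero prime, as in the proof of Lemma 9.1. This preimage is not $(x)$, because it contains $y$ whenever it contains $x$. So it contains an element not divisible by $x$.

Let $h$ be the product of these elements with an arbitrarily high power of $y$. Then $\tilde h\in I$ and $x\nmid h$. Hence $f+h\notin\Sigma_\Phi$, as required.

**Choice of $f$.** There are countably many such terms. By Baire's theorem, some $f$ lies in no $\Sigma_\Phi$.

Suppose $f=\Phi(\tilde f)$ for a term with constants in $k$. By (3), all the intermediate series have coefficients in a finitely generated $k_0$-algebra. This algebra is generated by the coefficients of the polynomials used and by the inverse of the coefficient of $x_n^d$ in each divisor. Reducing modulo a maximal ideal gives a term $\Phi'$ over a finite extension of $k_0$ with $f\in\Sigma_{\Phi'}$. This is a contradiction. So $W(\tilde f)$ does not satisfy (BD).

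**The convergent example.** For $k=\mathbb C$, apply Baire's theorem instead in the closed set $\mathcal B\subset\mathbb Q[[x,y]]$ of series with coefficients in $[-1,1]$. We check that $\Sigma_\Phi\cap\mathcal B$ has empty interior in $\mathcal B$.

Suppose $\Sigma_\Phi\supset\mathcal B\cap(f+(x,y)^j)$ for some $f\in\mathcal B$. After increasing $j$, the term is defined on the whole coset, and the coefficient of $x_n^d$ in each divisor is constant there. By (3), each coefficient of $\Phi(\tilde f_1)-f_1$ is then a polynomial in finitely many coefficients of $f_1\in f+(x,y)^j$. It vanishes on a Zariski dense set. So $\Sigma_\Phi$ contains the whole coset, which we have excluded.

Thus $f$ can be chosen convergent, and then $W(\tilde f)$ consists of convergent series. Subtracting a constant, assume $f(0)=0$. The morphism $(x,y,w)\mapsto(x,xz,\tilde f)$ has $r=r^F=2$. If it had $r^W=2$, the arguments for (d)⇒(b) and (b)⇒(c) in §6 would give $f\in W(\tilde f)$. Hence $r^W=3$. ∎
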